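# A short proof of the Gaetz–Pierson theorem on permutation pattern character polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Average the number of increasing subsequences of length $k$ over each conjugacy class of $S_n$, and expand the result in irreducible characters. Gaetz and Pierson proved that the coefficients of $\chi^{(n)}$, $\chi^{(n-1,1)}$, $\chi^{(n-2,2)}$ and $\chi^{(n-2,1,1)}$ are nonnegative. They also proved that the corresponding polynomials in $n$ have only real roots, all less than $k$. We give a short, self-contained proof that uses no induction and no estimates. It gives nonnegativity for every irreducible character.

## 1. Introduction

Fix $k\ge1$. For $\pi\in S_n$, let $N_k(\pi)$ be the number of $k$-subsets of $[n]=\{1,\dots,n\}$ on which $\pi$ is increasing. Let $M_{k,n}(\pi)$ be the average of $N_k$ over the conjugacy class of $\pi$. For any character $\chi$ of $S_n$,
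$$
\langle\chi,M_{k,n}\rangle=\frac1{n!}\sum_{\pi\in S_n}N_k(\pi)\chi(\pi).\tag{1}
$$

For a partition $\lambda$, write $\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$. When this is a partition, put $\alpha^\lambda(n)=\langle\chi^{\lambda[n]},M_{k,n}\rangle$. Gaetz and Ryba [GR] showed that $\alpha^\lambda(n)$ agrees for large $n$ with a polynomial $a^\lambda(n)$. For the partitions considered here, this also follows from our proof.

**Theorem.**

**(a)** $\langle\chi,M_{k,n}\rangle\ge0$ for every $n$ and every irreducible character $\chi$ of $S_n$.

**(b)** For $\lambda\in\{\varnothing,(1),(2),(1,1)\}$, all roots of $a^\lambda$ are real and less than $k$.

As is implicit in [GP], part (b) disregards the zero polynomial. We will see that it occurs only when $k=1$ and $\lambda\neq\varnothing$, or when $k=2$ and $\lambda=(2)$.

### Previous results

Gaetz and Pierson conjectured both statements for all $\lambda$ [GP, Conjecture 1.4]. Their main theorem [GP, Theorem 1.5] is (b), together with (a) for the four corresponding characters. Their proof first evaluates a three-parameter family of sums, using the Narayana generating function and a simultaneous induction with an auxiliary family. It then locates every root of the resulting polynomials, case by case. This requires an estimate for harmonic sums, and a further induction shows that the leading coefficients are nonnegative. They also give a Cauchy–Schwarz proof of nonnegativity for $\lambda=(1)$.

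Iskander [I] obtained closed forms for all $\lambda$ through a general enumerative theory of partial permutations. He used them to disprove real-rootedness for general $\lambda$ and to prove special cases of the nonnegativity conjecture.

In earlier work on card shuffling, Reiner, Saliola and Welker [RSW, §1.1] showed that $\sum_\pi N_k(\pi)\pi$ acts on the group algebra as a positive semidefinite operator. Part (a) follows from this by taking traces. I have not found this consequence noted in the literature on the conjecture. Section 2 gives the full argument, whose idea is theirs.

### What is new

The contribution is a simpler proof of [GP, Theorem 1.5]. There are three simplifications.

1. **Nonnegativity is proved first and then used to locate the roots.** Sign changes give all roots but one, and (a) controls the last. This removes the leading-coefficient computations, their induction, and the harmonic-sum estimate.
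2. **The cases $(2)$ and $(1,1)$ are expressed through the case $(1)$.** A single bijection handles the 2-cycles that meet the subsequence. In the resulting identities, (7) and (8), the sign changes can be read off.
3. **Only two nontrivial sums are evaluated.** One takes a partial fraction decomposition and the other takes one derivative. The auxiliary family and the simultaneous induction of [GP, Appendix B] are not needed.

From [GP] we keep the ideas of counting fixed points inside the subsequence, deleting cycles outside it, and looking for sign changes at integers. We use none of their results. The generating function (10) is the classical one for Legendre polynomials. It also appears in [GP] and [I], and we include its proof.

We use only the following standard character values [FH, Exercise 4.15], where $m_i$ is the number of $i$-cycles:
$$
\begin{aligned}
\chi^{(n-1,1)}&=m_1-1,\\
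\chi^{(n-2,2)}&=\tbinom{m_1}2+m_2-m_1,\\
\chi^{(n-2,1,1)}&=\tbinom{m_1}2-m_2-(m_1-1).
\end{aligned}\tag{2}
$$

## 2. Proof of (a)

If $n<k$, then $N_k=0$, so assume $n\ge k$. Let $H\le S_n$ be the subgroup fixing each of $1,\dots,k$. For each $k$-subset $I\subseteq[n]$, choose $w_I\in S_n$ that maps $[k]$ increasingly onto $I$. A permutation maps $I$ increasingly onto $J$ exactly when it lies in $w_JHw_I^{-1}$.

Let $\rho$ be a unitary representation with character $\chi$, and put
$$
W=\sum_I\rho(w_I),\qquad P=\frac1{|H|}\sum_{h\in H}\rho(h).
$$
Since $P=P^*=P^2$,
$$
\sum_{\pi}N_k(\pi)\rho(\pi)=\sum_{I,J}\sum_{h\in H}\rho(w_Jhw_I^{-1})=|H|\,(WP)(WP)^*.
$$
The right side has nonnegative trace. By (1), this proves (a). ∎

We turn to (b). A uniformly random permutation is increasing on a given $k$-set with probability $1/k!$. Hence $a^\varnothing(n)=\binom nk/k!$, with roots $0,\dots,k-1$. If $k=1$, then $N_k$ is constant on $S_n$, so the other three polynomials vanish. From now on, assume $k\ge2$ and $\lambda\ne\varnothing$.

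## 3. Three identities

A *marked permutation* of size $n$ is a pair $(\pi,T)$, where $\pi\in S_n$ is increasing on the $k$-set $T\subseteq[n]$. For a function $g$ on marked permutations, put
$$
L_n[g]=\frac1{n!}\sum_{(\pi,T)}g(\pi,T).
$$
By (1), $\alpha^\lambda(n)=L_n[\chi^{\lambda[n]}]$. Write $m_1=f+u$ and $m_2=c+v$, where

- $f$ counts the fixed points in $T$, and $u$ counts those outside $T$;
- $c$ counts the 2-cycles meeting $T$, and $v$ counts those disjoint from $T$.

Define $e_r(n)=L_n\big[\binom fr\big]$, so that $e_0(n)=\binom nk/k!$. Also put
$$
D(n)=e_0(n)-e_0(n-1)=\frac1{k!}\binom{n-1}{k-1},\qquad A(n)=e_1(n)-D(n).\tag{3}
$$

**Cycles disjoint from $T$.** Prescribe one fixed point, two fixed points, or one 2-cycle on a set of $s$ letters outside $T$. Delete these letters and relabel the others in order. This is a bijection onto the marked permutations of size $n-s$, and it preserves $f$. There are $\binom ns$ choices of letters, and $\binom ns(n-s)!/n!=1/s!$. Therefore
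$$
L_n[u]=e_0(n-1),\qquad L_n[fu]=e_1(n-1),\qquad L_n\big[\tbinom u2\big]=L_n[v]=\tfrac12e_0(n-2).\tag{4}
$$

The 2-cycles meeting $T$ are counted by the following lemma.

**Lemma 1.** $nL_n[c]=L_{n-1}[k+f]$.

*Proof.* The two letters of a 2-cycle form an inversion, so at most one lies in $T$. Thus $n!\,L_n[c]$ counts marked permutations with a chosen 2-cycle $(i\ j)$, where $i\in T$ and $j\notin T$.

View $\pi$ as a matrix with a 1 in each position $(a,\pi(a))$. Delete the row and column through the entry $(j,i)$. This leaves a marked permutation $(\pi',T')$ of size $n-1$. The entry $(i,j)$ moves to
$$
(p,q)=\begin{cases}(i,j-1)&\text{if } i<j,\\ (i-1,j)&\text{if } i>j,\end{cases}
$$
where $p\in T'$ and $q=\pi'(p)$.

Conversely, take any $(\pi',T')$ and $p\in T'$, and put $q=\pi'(p)$. This triple arises from the first case exactly when $p\le q$, with $(i,j)=(p,q+1)$. It arises from the second exactly when $p\ge q$, with $(i,j)=(p+1,q)$. In each case, the unique preimage is obtained by inserting a row and column with a 1 at $(j,i)$.

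So each $p\in T'$ is counted once if it is not fixed by $\pi'$, and twice if it is. The total is $(n-1)!\,L_{n-1}[k+f]$. ∎

Since $ke_0(n-1)=(n-1)D(n-1)$, Lemma 1 says that
$$
L_n[c]=D(n-1)+\frac{A(n-1)}n.\tag{5}
$$
Now apply $L_n$ to (2), expanding $\binom{m_1}2=\binom f2+fu+\binom u2$. By (3), (4) and (5),
$$
\alpha^{(1)}(n)=A(n),\tag{6}
$$
$$
\alpha^{(2)}(n)=e_2(n)-e_1(n)+e_1(n-1)+\frac{A(n-1)}n,\tag{7}
$$
$$
\alpha^{(1,1)}(n)=e_2(n)-A(n)+A(n-1)-\frac{A(n-1)}n.\tag{8}
$$

## 4. Two sums

**Lemma 2.** For $n\ge k\ge2$,
$$
e_1(n)=\frac1{(k-1)!}\prod_{i=1}^{k-1}\frac{2n-2i+1}{2i+1},\qquad e_2(n)=\frac1{2(k-1)!}\binom{n-1}{k-2}.\tag{9}
$$

*Proof.* The series
$$
F=\sum_{a,b\ge0}\binom{a+b}a^2x^ay^b
$$
counts pairs $(I,J)$ of equal-sized subsets of an interval $[m]$, over all $m\ge0$. Each element of $I$ has weight $x$, and each other element of the interval has weight $y$.

Suppose $|I\setminus J|=|J\setminus I|=h$. These $2h$ elements can be interleaved in $\binom{2h}h$ ways and have total weight $(xy)^h$. They leave $2h+1$ gaps. Each gap is an arbitrary string of elements lying in both sets (weight $x$) or in neither (weight $y$). Hence
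$$
F=\sum_{h\ge0}\binom{2h}h\frac{(xy)^h}{(1-x-y)^{2h+1}}=\Delta^{-1/2},\qquad \Delta=(1-x-y)^2-4xy.\tag{10}
$$

A marked permutation is specified by the sets $I=T$ and $J=\pi(T)$, together with one of the $(n-k)!$ bijections between their complements. A point is fixed by the increasing bijection $I\to J$ exactly when it lies in $I\cap J$ and the two sets have equally many elements below it. So $r$ chosen fixed points cut $[n]$ into $r+1$ possibly empty intervals. In each of these, $I$ and $J$ have equal size and are otherwise arbitrary. Therefore
$$
e_r(n)=\frac{(n-k)!}{n!}\,B_r,\qquad\text{where } B_r=[x^{k-r}y^{n-k}]\,F^{r+1}.
$$

*The case $r=1$.* Put $x=s^2$ and $y=t^2$. Then $\Delta=(1-(s+t)^2)(1-(s-t)^2)$, so
$$
4st\,F^2=\frac1{1-(s+t)^2}-\frac1{1-(s-t)^2}.
$$
The coefficient of $s^{2k-1}t^{2n-2k+1}$ gives
$$
B_1=\frac12\binom{2n}{2k-1}=\frac{2n(2n-1)\cdots(2n-2k+2)}{2\,(2k-1)!}.
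$$
The even factors of the numerator multiply to $2^kn!/(n-k)!$, and those of the denominator multiply to $2^k(k-1)!$. The odd factors give the product in (9).

*The case $r=2$.* Since $(\partial_x+\partial_y)\Delta=-4$, we have $2F^3=(\partial_x+\partial_y)F$. The coefficient of $x^{k-2}y^{n-k}$ gives
$$
2B_2=(k-1)\binom{n-1}{k-1}^2+(n-k+1)\binom{n-1}{k-2}^2.
$$
Using $(k-1)\binom{n-1}{k-1}=(n-k+1)\binom{n-1}{k-2}$ and Pascal's rule, we get
$$
2B_2=(n-k+1)\binom n{k-1}\binom{n-1}{k-2}=\frac{n!}{(n-k)!\,(k-1)!}\binom{n-1}{k-2}.
$$
This is the second formula in (9). ∎

## 5. Proof of (b)

From now on, $e_1$, $e_2$, $D$ and $A=e_1-D$ denote the *polynomials* in a variable $z$ given by (9) and (3). In particular,
$$
D(z)=\frac1{(k-1)!}\prod_{i=1}^{k-1}\frac{z-i}{i+1}.
$$

**Degrees.** At $z=-1$, every factor in the products for $e_1$ and $D$ equals $-1$. Hence $A(-1)=0$, and $A(z-1)/z$ is a polynomial of degree at most $k-2$. The right sides of (6)–(8) are therefore polynomials, so they are $a^{(1)}$, $a^{(2)}$ and $a^{(1,1)}$. Since taking a finite difference lowers the degree,
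$$
\deg a^\lambda\le d,\qquad\text{where } d=k-|\lambda|.
$$

If $d=0$, then $k=2$, and $e_1=(2z-1)/3$, $e_2=1/2$, $A=(z+1)/6$. This gives $a^{(2)}=0$ and $a^{(1,1)}=1/6$. So assume $d\ge1$.

**Signs.** We claim that
$$
(-1)^{d-j}a^\lambda(j)>0\qquad\text{for } j=1,\dots,d.\tag{11}
$$
The product formulas show that, for integers $j$,

- $e_1(j)$ has sign $(-1)^{k-1-j}$ when $0\le j\le k-1$;
- $D(j)=0$, and so $A(j)=e_1(j)$, when $1\le j\le k-1$;
- $e_2(j)=0$ when $1\le j\le k-2$.

The first two facts give (11) for $\lambda=(1)$.

Now let $|\lambda|=2$. At $z=0$, the products for $e_1$ and $D$ telescope, giving $D(0)=\frac{2k-1}k\,e_1(0)$. Thus (7) and (8) become
$$
\begin{aligned}
a^{(2)}(1)&=-e_1(1)+\tfrac1k\,e_1(0),\\
a^{(2)}(j)&=-e_1(j)+\big(1+\tfrac1j\big)e_1(j-1)&&(2\le j\le d),\\
a^{(1,1)}(j)&=-e_1(j)+\big(1-\tfrac1j\big)e_1(j-1)&&(1\le j\le d).
\end{aligned}
$$
Both $-e_1(j)$ and $e_1(j-1)$ have sign $(-1)^{d-j}$. This proves (11).

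**Roots.** By (11), $a^\lambda$ is nonzero and has a root $\theta_j\in(j,j+1)$ for each $j=1,\dots,d-1$. Hence
$$
a^\lambda(z)=\ell(z)\prod_{j=1}^{d-1}(z-\theta_j),
$$
where $\ell$ is a real polynomial of degree at most one. Taking $j=1$ in (11) gives $\ell(1)>0$. Part (a) gives $\ell(n)\ge0$ for all large integers $n$. So $\ell$ is nondecreasing, and its root, if it has one, is less than $1$.

All roots of $a^\lambda$ are therefore real, simple, and less than $d=k-|\lambda|<k$. ∎

**Remark.** Substituting (3) and (9) into (6)–(8) also recovers the closed forms of [GP, Theorem 2.7], in the same range $n\ge k+|\lambda|-1$. For example, $k=3$ gives
$$
a^{(1)}(n)=\frac{(n+1)(3n-4)}{60},\qquad a^{(2)}(n)=\frac{n+1}{30},\qquad a^{(1,1)}(n)=\frac{3n-2}{30}.
$$
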